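# Exact stability traces for bifurcation cascades in generalized Hénon-Heiles potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbits born in the bifurcation cascade of the linear Hénon-Heiles libration have stability traces that form two nearly straight fans. Fedotkin, Magner and Brack derived these fans to leading order at the saddle energy. We replace their linear law by an exact convergent series. It holds for all late members of the cascade, on a fixed energy window reaching above the saddle, and for any analytic reflection-symmetric potential with a saddle loop of nonzero reflection coefficient. For the generalized Hénon-Heiles potentials we prove that the fans bend exponentially, and we obtain all next-to-leading terms of the traces and bifurcation energies. In the standard potential, a branch born a distance $\varepsilon$ below the saddle misses the vertex of its fan by the relative amount $\frac{7}{234}\varepsilon\ln(1/\varepsilon)+O(\varepsilon)$.

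## I. INTRODUCTION

The weight of a periodic orbit in Gutzwiller's trace formula [1] is governed by the trace of its stability matrix $\mathrm M_\perp$. This trace is rarely known analytically in a non-integrable system. A much-studied example is the straight libration A of the Hénon-Heiles (HH) potential [2]. It changes stability infinitely often as the scaled energy $e$ approaches the saddle value 1 [3], and gives birth to rotations R and librations L [4,5]. Their traces were found numerically to form two fans with vertices at $e=1$ [4,6]. Similar fans occur in the three-rotor problem [7].

Fedotkin, Magner and Brack (FMB) [8] derived the linear fan law, with its slope, for a generalized (GHH) family of potentials. They used a frozen approximation for the longitudinal motion and estimated the relative error as $O(\sqrt\varepsilon)$, where $1-\varepsilon$ is the bifurcation energy. They did not compute the corrections. For the linear stability problem of A, which is a Lamé equation, Volkmer [9] has since proved the leading asymptotics for real degree, with an error bound equivalent to $O(\sqrt\varepsilon\ln\varepsilon)$. Higher orders of that linear problem are accessible through conformal blocks [10].

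Our starting point comes from the theory of saddle-center loops. Lerman [11] and Mielke, Holmes and O'Reilly [12] built the return map near such a loop from Moser's normal form [13]. The existence of infinite families of periodic orbits there is known [11]. Grotta Ragazzo [14] related the leading part of the map to a scattering problem, and that part already contains the linear law implicitly.

In this paper the map is used without truncation. To our knowledge the following results are new:

- a convergent expression for the traces of the R and L orbits, uniform in the orbit index on a fixed energy window;
- the exponential bending of the fans and the monotonicity of the traces on that window;
- the complete next-to-leading fan law, which shows that the true error of the linear law near the saddle is of order $\varepsilon\ln(1/\varepsilon)$.

Section II describes the system. The exact law is obtained in Sec. III and made explicit for the GHH potentials in Sec. IV. The technical parts of the proofs are in Appendices A–C.

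## II. THE CASCADE IN THE GENERALIZED HÉNON-HEILES SYSTEM

### A. The Hamiltonian

In scaled variables the GHH Hamiltonian is

$$H=\tfrac12(p_x^2+p_y^2)+\tfrac12(x^2+y^2)-\tfrac13y^3+\gamma x^2y,\qquad e=6H .\tag{1}$$

We take $\gamma>0$; the standard case is $\gamma=1$. We measure position and energy from the saddle, $u=1-y$ and $E=(e-1)/6$. Then

$$E=\tfrac12\dot u^2+U(u)+h,\qquad h=\tfrac12\left[\dot x^2+W(u)x^2\right],\tag{2}$$

with $U=-u^2/2+u^3/3$, $W=\omega^2-2\gamma u$ and $\omega^2=1+2\gamma$. We abbreviate $D=1+4\omega^2=5+8\gamma$.

Section III applies more generally to any real analytic potential that is even in $x$,

$$V=U(u)+\tfrac12W(u)x^2+O(x^4).\tag{3}$$

There we assume $U(0)=U'(0)=0$, $U''(0)=-1$ and $W(0)=\omega^2>0$. We also assume that $U<0$ between $0$ and a simple zero $u_1>0$ of $U$.

### B. The A orbit and its limiting loop

The A orbit librates along $x=0$. We put $t=0$ at its turning point far from the saddle. Small transverse deviations obey the Hill equation

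$$\ddot x+W(u(t))\,x=0 .\tag{4}$$

At $E=0$ the orbit becomes a homoclinic loop $u_0(t)$. Equation (4) is then a scattering problem at wave number $\omega$, with transmission and reflection amplitudes $\mathcal T$ and $\mathcal R$. Our only further assumption is

$$g_0=|\mathcal R/\mathcal T|\neq0 .$$

For the GHH system $u_0=\frac32\cosh^{-2}(t/2)$. The amplitudes of the barrier $3\gamma\cosh^{-2}(t/2)$ at wave number $\Omega$ are [15]

$$\mathcal T(\Omega)=\frac{\Gamma(1+\nu-2i\Omega)\,\Gamma(-\nu-2i\Omega)}{\Gamma(1-2i\Omega)\,\Gamma(-2i\Omega)},\qquad 
\frac{\mathcal R}{\mathcal T}=-i\hat g(\Omega),\qquad \hat g(\Omega)=\frac{\cosh\pi\rho}{\sinh2\pi\Omega}.\tag{5}$$

Here $\nu=-\frac12+i\rho$ and $\rho=\frac12\sqrt{48\gamma-1}$. Thus $g_0=\hat g(\omega)>0$ for every $\gamma>0$. We use the branch of $\arg\mathcal T$ that vanishes as $\Omega\to\infty$.

### C. The linear fan law

We label the bifurcated orbits by an integer $m$ and a sign $\sigma$. In the GHH system $\sigma=+$ denotes L and $\sigma=-$ denotes R. For $\gamma=1$ these are the orbits L$_{2m+2}$ and R$_{2m+1}$ of Ref. [8].

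Let $E_m=(e_m-1)/6$ be the bifurcation energy, with its index $\sigma$ suppressed. The result of FMB is

$$\operatorname{tr}\mathrm M_\perp\approx2+\sigma c\,s,\qquad s=\frac{E-E_m}{|E_m|}=\frac{e-e_m}{1-e_m},\qquad c=4\omega g_0 .\tag{6}$$

## III. EXACT EVALUATION OF THE STABILITY TRACES

### A. The return map

We use the theorem of Moser and Rüssmann [13]. Near an equilibrium with eigenvalues $\pm1,\pm i\omega$, an analytic Hamiltonian has real analytic canonical coordinates $\xi,\eta,z=\sqrt J\,e^{i\varphi}$ in which it depends only on $I=\xi\eta$ and $J$:

$$E=\mathcal H(I,J)=-I+\omega J+\dots,\qquad \dot\xi=\lambda\xi,\quad\dot\eta=-\lambda\eta,\quad\dot\varphi=\mathcal H_J,\qquad\lambda=-\mathcal H_I .\tag{7}$$

Subscripts $I,J,E,\varphi$ denote partial derivatives. To leading order $u=(\xi+\eta)/\sqrt2$ and $x=\sqrt{2/\omega}\,\operatorname{Re}z$.

In these coordinates the reflection $x\to-x$ is $z\to-z$. To see this, note that the reflected action is an analytic first integral, and hence a series $J+\dots$ in $I$ and $J$. Its flow is $2\pi$-periodic, which forces it to equal $J$. The reflection therefore commutes with $z\to-z$. The product of the two is an involution with unit linear part, so it is the identity.

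From now on we solve (7) for $I=I(J,E)$ and take derivatives in $J$ at fixed $E$. We put

$$\Omega=I_J=\mathcal H_J/\lambda .$$

Consider the sections $\eta=r$ and $\xi=r$ for a small $r>0$. On each of them $z$ is a canonical coordinate of the energy shell. A trajectory passes from the first to the second exactly when $I>0$, and $z$ then turns by the angle $\Omega\ln(r^2/I)$.

The passage around the loop back to the first section is analytic in $(z,E)$, area preserving and odd. We absorb a rotation by $\Omega\ln r$ at each of its ends and call the result $S_E$. The exact return map is then

$$z\mapsto e^{i\theta}S_E(z),\qquad\theta=\Omega\ln(1/I),\tag{8}$$

where $\theta$ is evaluated at the action of $S_E(z)$.

The linear part of $S_E$ is $Fz+G\bar z$, with $|F|^2=1+g^2$ and $g(E)=|G|$. At $E=0$ it is the transfer matrix of (4), up to rotations, so $g(0)=g_0$. The A orbit is the fixed point $z=0$ for $E<0$. Its trace is $2\sqrt{1+g^2}\cos\Theta_A$, where $\Theta_A=\theta(0,E)+\arg F$.

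### B. Fixed points and their traces

Write $S_E(z)=\sqrt{\tilde J}\,e^{i\tilde\varphi}$. Since $S_E$ is odd, $\tilde J/J$ and $\tilde\varphi-\varphi$ are analytic in $(J,\varphi,E)$, including at $J=0$. There, with $\zeta=\arg(G/F)-2\varphi$,

$$\tilde J/J=1+2g^2+2g|F|\cos\zeta .$$

This ratio equals 1 at two angles modulo $\pi$, given by $\cos\zeta=-g/|F|$ and $\sin\zeta=-\sigma/|F|$. Both roots are simple. Hence the set $\tilde J=J$ near the origin consists of two analytic curves $\varphi=\varphi_\sigma(J,E)$ and their mirror images. On them we define the analytic functions

$$g_\sigma(J,E)=-\frac{\sigma}{4J}\,\tilde J_\varphi,\qquad\psi_\sigma(J,E)=\tilde\varphi-\varphi .\tag{9}$$

At $J=0$ their values are

$$g_\sigma(0,E)=g,\qquad\psi_\sigma(0,E)=\arg F-\sigma\arctan g .\tag{10}$$

The fixed points of (8) other than A are therefore the solutions, with $I,J>0$, of

$$\Theta_\sigma(J,E)\equiv\Omega\ln(1/I)+\psi_\sigma=2\pi m .\tag{11}$$

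At such a point the trace is $\tilde J_J+\tilde\varphi_\varphi+\theta_J\tilde J_\varphi$. Differentiating $\tilde J=J$ and $\tilde\varphi=\varphi+\psi_\sigma$ along the curve gives

$$\tilde J_J=1-\tilde J_\varphi\,\partial_J\varphi_\sigma,\qquad \tilde\varphi_J+\tilde\varphi_\varphi\,\partial_J\varphi_\sigma=\partial_J(\varphi_\sigma+\psi_\sigma).$$

Area preservation then yields $\tilde\varphi_\varphi=1+\tilde J_\varphi\,\partial_J(\varphi_\sigma+\psi_\sigma)$. The terms with $\partial_J\varphi_\sigma$ cancel in the trace, and we obtain the identity

$$\operatorname{tr}\mathrm M_\perp=2-4\sigma Jg_\sigma\,\partial_J\Theta_\sigma
=2+4\sigma Jg_\sigma\left[\frac{\Omega^2}{I}-\Omega_J\ln\frac1I-\partial_J\psi_\sigma\right].\tag{12}$$

At a bifurcation, (4) has a single periodic solution up to a factor, because $g\ne0$. This solution is even or odd in $t$. Accordingly, time reversal maps each new orbit to itself (type L) or to its mirror image (type R).

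### C. The fan law on a fixed energy window

Define

$$\chi(E)=\frac{2\pi}{\Omega}\Big|_{I=0},\qquad w=e^{-m\chi(E)} .$$

For $E>0$, the numbers $e^{\pm\chi}$ are the multipliers of the Lyapunov orbit $\xi=\eta=0$, which oscillates across the saddle. The function $\chi$ is analytic at $E=0$, with $\chi(0)=2\pi/\omega$. In Appendix A we solve (11) and prove the following.

**Theorem 1.** *For a potential (3) with $g_0\neq0$, there are $\delta>0$, $m_0$, and two functions $\mathcal F_\pm$ analytic at the origin of $\mathbb R^3$, with the following properties for all $m\ge m_0$.*

*(a) A mirror pair of orbits $(m,\sigma)$ is born from A at an energy $E_m<0$ of order $e^{-2\pi m/\omega}$. It continues analytically over $E_m<E\le\delta$. Apart from A, these pairs include all periodic orbits that make one turn sufficiently close to the loop.*

*(b) On this whole interval,*

$$\operatorname{tr}\mathrm M_\perp=2+\frac{\mathcal F_\sigma(E,w,mw)}{w}=\sum_{j\ge-1}P_{j,\sigma}(m,E)\,w^j .\tag{13}$$

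*The series converges, and $P_{j,\sigma}$ is a polynomial in $m$ of degree at most $j+1$.*

*(c) Uniformly in $m$ and $E$,*

$$\operatorname{tr}\mathrm M_\perp=2+\sigma c\,s\;e^{m[\chi(E)-\chi(0)]}\Big[1+O\big(|E|+m|E_m|\big)\Big].\tag{14}$$

*(d) If $\chi'(0)>0$, the traces are strictly monotone in $E$. The orbits with $\sigma=+$ are hyperbolic throughout. Those with $\sigma=-$ are elliptic up to $s=4/c+O(m|E_m|)$ and inverse hyperbolic from there up to $E=\delta$.*

The whole tail of the cascade is thus described by two analytic functions. The coefficient of $1/w$ in (13) does not depend on $m$ and vanishes at $E=0$. This is why the fans have vertices at the saddle energy.

## IV. EXPLICIT RESULTS FOR THE GHH POTENTIALS

### A. Bending of the fans

The normal form, computed in Appendix B1, gives

$$\Omega=\omega\,[\,1+6kI-6\kappa\,\omega J+\dots],\qquad \Omega_J(0,0)=6\omega^2(k-\kappa),\tag{15}$$

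with

$$k=\frac{5(5+2\gamma)}{36D},\qquad\kappa=\frac{\gamma\,(10+29\gamma+24\gamma^2)}{12\,\omega^4D}.\tag{16}$$

For $\gamma=1$ we have $k=35/468$ and $\kappa=7/156$. By (15),

$$\chi=\frac{2\pi}{\omega}\Big[1+\kappa(e-1)+O\big((e-1)^2\big)\Big].\tag{17}$$

Since $\kappa>0$, part (d) of Theorem 1 applies for every $\gamma>0$.

By (14) and (17), the linear law (6) is asymptotically correct within the window if and only if $m(e-1)\to0$. At a fixed energy above the saddle it underestimates $|\operatorname{tr}\mathrm M_\perp-2|$ by a factor that grows exponentially with $m$.

### B. The trace of A and the bifurcation energies

The A orbit has the real period $T_A(e)=2\pi\,{}_2F_1(\frac16,\frac56;1;e)$. It also has the imaginary period $2\pi i/\lambda=iT_A(1-e)$. With $\varepsilon=1-e$ and $L=\ln(432/\varepsilon)$, the expansion in Eq. 15.8.10 of Ref. [16] gives

$$\Lambda\equiv\lambda T_A=L-\tfrac{13}{18}\varepsilon+O(\varepsilon^2),\qquad q\equiv e^{-\Lambda}.\tag{18}$$

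Let $e^{\pm2\pi\Omega_A}$ be the multipliers of (4) over the imaginary period. Appendix B shows that $\Omega_A=\Omega(0,E)=\omega[1+k\varepsilon+O(\varepsilon^2)]$ near the saddle, and proves the next statement.

**Proposition 2.** *For all $0<e<1$,*

$$\operatorname{tr}\mathrm M_{\perp A}=2\sqrt{1+g^2}\,\cos\Theta_A,\qquad g=\hat g(\Omega_A),\tag{19}$$

*where $\Theta_A$ is the phase of the diagonal element of the monodromy matrix in the Floquet basis of the imaginary period. As $e\to1$,*

$$\Theta_A=\Omega_A\Lambda+\arg\mathcal T(\Omega_A)+\frac{1152\,\gamma^2\,\Omega_A}{(1+4\Omega_A^2)^2}\,q+O(q^2).\tag{20}$$

The amplitude found by FMB is thus exact at every energy once $\omega$ is replaced by $\Omega_A$.

Put $\vartheta_\sigma(\Omega)=\arg\mathcal T(\Omega)-\sigma\arctan\hat g(\Omega)$. Equations (10) and (18)–(20) give

$$\Theta_\sigma(0,E)=\vartheta_\sigma(\omega)+\omega\,[L+\varepsilon(kL+b_\sigma)]+O(\varepsilon^2L),\qquad
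b_\sigma=k\,\vartheta_\sigma'(\omega)-\frac{13}{18}+\frac{8\gamma^2}{3D^2}.\tag{21}$$

In terms of the digamma function $\Psi$,

$$\vartheta'_\sigma(\omega)=-2\operatorname{Re}\big[\Psi(1+\nu-2i\omega)+\Psi(-\nu-2i\omega)-2\Psi(1-2i\omega)\big]+\frac{2\pi\sigma g_0\coth2\pi\omega}{1+g_0^2}.$$

Setting (21) equal to $2\pi m$, we obtain the bifurcation energies

$$1-e_m=\varepsilon_*\Big[1+\varepsilon_*(kL_*+b_\sigma)+O(m^2\varepsilon_*^2)\Big],\qquad
\varepsilon_*=432\,e^{-L_*},\quad L_*=\frac{2\pi m-\vartheta_\sigma(\omega)}{\omega}.\tag{22}$$

The factor $\varepsilon_*$ is the approximation of FMB. For $\gamma=1$ we have $b_+\approx-0.0958$ and $b_-\approx-0.5627$. Substitution in (22) gives the following values of $e_m$.

| Orbit | FMB [8] | Eq. (22) | Numerical value of Ref. [5] |
|---|---|---|---|
| R$_5$ | 0.969455 | 0.969313 | 0.969309 |
| L$_6$ | 0.986830 | 0.986712 | 0.986709 |
| R$_7$ | 0.999188122 | 0.999187843 | 0.999187841 |

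### C. The fans at next-to-leading order

At this order the cubic terms of $S_0$ contribute. Let $x_+$ and $x_-$ be the even and odd solutions of (4) on the loop, normalized to the amplitude $\sqrt{2/\omega}$ at infinity. They are Legendre functions of $\tanh(t/2)$, of degree $\nu$ and order $2i\omega$.

Put $\Delta=\arctan g_0$. With $h$ evaluated on $x=ax_++bx_-$ and $u=u_0$, we define $Q_\pm$ and $Q_\times$ by

$$Q\equiv Q_+a^4+Q_\times a^2b^2+Q_-b^4
=\mathrm{f.p.}\!\int_{-\infty}^{\infty}\frac{h^2}{2\dot u_0^2}\,dt+K\big[(a^2+b^2)^2+4a^2b^2\sin^2\!\Delta\big],\tag{23}$$

where

$$K=\frac{6\gamma^2}{D^2}+\omega^2\Big(6k-\frac5{24}\Big)+3\omega^2(k-\kappa)(\ln2-2).\tag{24}$$

The finite part is defined as follows. The path avoids the pole at $t=0$, whose residue vanishes. The two tails are cut where $|\dot u_0|=v_*$. In the expansion for $v_*\to0$ we keep the constant term, and discard $\ln v_*$ and all nonzero real or complex powers of $v_*$.

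**Theorem 3.** *Let $\varepsilon=1-e_m$ and $L=\ln(432/\varepsilon)$. For large $m$ and $e_m\le e\le1+1/m$,*

$$\operatorname{tr}\mathrm M_\perp=2+\sigma c\,s\,\Big\{1+\varepsilon\big[(1-s)\,\alpha_\sigma+s\,\beta_\sigma\big]+O\big(m^2(\varepsilon+|e-1|)^2\big)\Big\},\tag{25}$$

*where*

$$\alpha_\sigma=-k(L-1)-b_\sigma-2\pi\omega k\coth2\pi\omega,\tag{26}$$

$$\beta_\sigma=-(k-\kappa)\Big(\ln\frac6\varepsilon-\frac32\Big)-\frac{Q_\sigma}{3\omega}\Big(\frac1\omega+\sigma g_0\Big)+\sigma\,\frac{Q_\times-2Q_\sigma}{6\omega\sin2\Delta}.\tag{27}$$

The proof is given in Appendix C. At the saddle energy, $s=1$, the theorem yields

$$|\operatorname{tr}\mathrm M_\perp-2|=c\left[1-\frac{25+80\gamma+53\gamma^2-32\gamma^3}{36\,\omega^4D}\;\varepsilon\ln\frac1\varepsilon+O(\varepsilon)\right].\tag{28}$$

The coefficient is $k-\kappa$, which equals $7/234$ for $\gamma=1$. It has a single positive zero, near $\gamma=2.69$. For every other $\gamma>0$, the late branches of a fan pass through distinct points at $e=1$.

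Near the bifurcation, the logarithmic term has the coefficient $k$, which never vanishes. The order $\varepsilon\ln(1/\varepsilon)$ for the relative error of (6) on $[e_m,1]$ is therefore sharp for all $\gamma>0$.

As an illustration only, a rough hand evaluation of (23) for $\gamma=1$ gives $Q_+\approx-0.33$, $Q_-\approx-1.71$ and $Q_\times\approx-2.89$. It carries no error bound. For R$_7$, L$_8$, R$_9$ and L$_{10}$, Eq. (25) then gives $|\operatorname{tr}\mathrm M_\perp-2|\approx6.1801$, $6.1812$, $6.1819$ and $6.1820$ at $e=1$. The numerical values listed in Ref. [8] are $6.1801$, $6.1803$, $6.1819$ and $6.1820$. The difference for L$_8$ is within the numerical uncertainty of $10^{-3}$ quoted there for the vertex.

## V. SUMMARY AND CONCLUSIONS

We have shown that the linear Hénon-Heiles fans are the first approximation to the convergent series (13). The series is valid on an energy window that does not shrink along the cascade, and it applies to a general class of analytic potentials. Above the saddle, the fans bend at a rate fixed by the Lyapunov orbit.

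For the GHH potentials we have obtained the full next-to-leading corrections (22) and (25). All their coefficients are in closed form except $Q_\pm$ and $Q_\times$, which are explicit integrals of Legendre functions.

The constants $\delta$ and $m_0$ have not been estimated, so our theorems do not certify the first few orbits of the cascade. The continuation of the fans to arbitrarily high energy also remains open.

## APPENDIX A: PROOF OF THEOREM 1

We use $I$ and $E$ as independent variables. The action $J(I,E)=(I+E)/\omega+\dots$ is analytic. With $\hat\chi=2\pi/\Omega$ and $\chi_\sigma=-\psi_\sigma/\Omega$, condition (11) reads

$$\ln(1/I)=m\hat\chi+\chi_\sigma .$$

Write $\hat\chi=\chi(E)+I\chi_1(I,E)$ and $I=wY$. The condition becomes

$$\ln Y+\chi_\sigma(wY,E)+(mw)\,Y\chi_1(wY,E)=0 .\tag{A1}$$

We treat $E$, $w$ and $mw$ as three independent variables. At their origin, (A1) has the simple root $Y_0=e^{-\chi_\sigma(0,0)}$. The implicit function theorem gives an analytic solution $Y(E,w,mw)$.

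Choose $\delta$ so small that $\chi\ge\pi/\omega$ for $|E|\le\delta$. Then $m^jw\to0$ uniformly for every $j$, so the solution applies for all large $m$. It is the only solution with small $I$, because $\Theta_\sigma$ decreases strictly with $I$ there.

**Existence.** Since $dw/dE=O(mw)$, the action along the solution satisfies

$$\frac{dJ}{dE}=\frac1\omega+O(|E|+mw)>0 .\tag{A2}$$

For large $m$ it is negative at $E=-\delta$ and positive at $E=0$. It therefore has exactly one zero $E_m$, and the orbit exists precisely for $E>E_m$.

At this zero $I=|E_m|[1+O(E_m)]$, so $E_m$ is exponentially small in $m$. Hence

$$|E_m|=Y_0\,e^{-m\chi(0)}\big[1+O(m|E_m|)\big].\tag{A3}$$

A one-turn orbit close to the loop has small $I$, $J$ and $E$, and so solves (11) with a large $m$. This proves (a).

**The series.** Substituting $I=wY$ in (12) gives

$$\operatorname{tr}\mathrm M_\perp-2=\sigma\,\frac Jw\,\mathcal G,\qquad
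\mathcal G=4g_\sigma\Big[\frac{\Omega^2}{Y}-\Omega_J\,(mw\,\hat\chi+w\chi_\sigma)-w\,\partial_J\psi_\sigma\Big].\tag{A4}$$

Both $J$ and $\mathcal G$ are analytic in $(E,w,mw)$, and $\mathcal G(0)=4g_0\omega^2/Y_0>0$. Taking $\mathcal F_\sigma=\sigma J\mathcal G$ and collecting powers of $w$ proves (b).

**The uniform estimate.** For $|E|\le1/m$, the quantities $w$ and $|E_m|$ are of the same order. For $|E|>1/m$, we have $mw\le1/m<|E|$. In both cases $mw=O(|E|+m|E_m|)$.

Integrating (A2) gives $J=(E-E_m)/\omega$, up to a relative error of this size. The same relative error holds in $\mathcal G\approx\mathcal G(0)$. Equations (A3) and (A4) now yield (c).

**Monotonicity.** The total derivatives of $\mathcal G$ and $J$ with respect to $E$ are bounded uniformly in $m$, to each fixed order. Hence

$$\frac{d}{dE}\ln|\operatorname{tr}\mathrm M_\perp-2|=\frac1J\frac{dJ}{dE}+m\chi'(E)+O(1).$$

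The first term is positive. If $\chi'(0)>0$, the right side is therefore positive for small $\delta$ and large $m$. Together with (14), this proves (d). ∎

## APPENDIX B: NORMAL FORM AND TRACE OF THE A ORBIT

### 1. Coefficients of the normal form

The equations of motion are $\ddot u=u-u^2+\gamma x^2$ and Eq. (4). We compute $\lambda$ and $\mathcal H_J$ by Lindstedt's method, with a small amplitude $a$.

On $J=0$ the solution near the saddle is

$$u=a\cosh\lambda t+a^2\big(\tfrac12-\tfrac16\cosh2\lambda t\big)+\dots,\qquad I=a^2/2+\dots$$

The absence of secular terms at third order gives $\lambda=1-5a^2/12$. The transverse solution is

$$x=e^{i\mathcal H_Jt}\Big[1+\frac{\gamma a\,e^{\lambda t}}{1+2i\omega}+\frac{\gamma a\,e^{-\lambda t}}{1-2i\omega}+\dots\Big],$$

and the same condition gives $\mathcal H_J^2=\omega^2-\gamma a^2(1+2\gamma/D)$.

On $I=0$ we take $x=a\cos\mathcal H_Jt+\dots$, with $J=\omega a^2/2+\dots$. Then $u=-\frac12\gamma a^2(1+D^{-1}\cos2\mathcal H_Jt)$, and hence $\mathcal H_J^2=\omega^2+\gamma^2a^2(1+1/(2D))$.

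These three results determine

$$\mathcal H=-I+\omega J+\frac5{12}I^2-\frac{5\gamma\omega}{D}IJ+\frac{\gamma^2(11+16\gamma)}{4\omega^2D}J^2+\dots\tag{B1}$$

Forming $\Omega=-\mathcal H_J/\mathcal H_I$ gives (15) and (16).

### 2. The exact amplitude

The argument uses the classical trace identity for a punctured torus (cf. [17]). In complex time, the A orbit is an elliptic function with one double pole per cell. At the pole, (4) has the exponents $-\nu$ and $1+\nu$.

On the line $\operatorname{Re}t=T_A/2$ the orbit runs under the barrier, where $W>0$. The multipliers over the imaginary period are therefore positive and distinct. We have called them $e^{\mp2\pi\Omega_A}$.

The corresponding Floquet solutions $f,\bar f$ can be chosen complex conjugate on the real axis. In this basis the real monodromy has diagonal elements $\sqrt{1+g^2}\,e^{\pm i\Theta_A}$ and off-diagonal elements of modulus $g$.

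The commutator of the two monodromies has the trace $2-4g^2\sinh^22\pi\Omega_A$. It is conjugate to the monodromy around the pole, whose trace is $2\cos2\pi\nu=2-4\cosh^2\pi\rho$. This proves (19).

Near the saddle, the linearized normal-form solutions are $e^{\pm i\Omega\lambda t}$ times analytic functions of $\xi$ and $\eta$. They are therefore these Floquet solutions. It follows that $\Omega_A=\Omega(0,E)$, and that $g$ and $\Theta_A$ agree with those of Sec. III. We fix the branch of $\arg F$, and with it the label $m$, by (20).

### 3. The phase

Put $\tau=\lambda t$ and $B(\tau)=\frac14\cosh^{-2}(\tau/2)$. Comparing poles shows that $u=\text{const}+6\lambda^2\sum_jB(\tau-j\Lambda)$. For bounded $\tau$ away from the poles, (4) therefore becomes

$$x''+\big[C-12\gamma B-24\gamma q\cosh\tau+O(q^2)\big]x=0,\tag{B2}$$

with a constant $C$. The coefficient is analytic in $q$.

Let $X=\Omega^2-12\gamma B$, and suppose $x_0''+Xx_0=0$. For any analytic function $n(\tau)$, the combination

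$$x=x_0+q\,\big(nx_0'-\tfrac12n'x_0\big)\tag{B3}$$

solves, up to $O(q^2)$, the equation with coefficient $X+q(nX'+2n'X+n'''/2)$.

We choose $n=n_0\sinh\tau$ with $n_0=-48\gamma/(1+4\Omega^2)$. Because $B'\sinh\tau+2B\cosh\tau=\frac12$, the new coefficient is that of (B2), with $C=\Omega^2+288\gamma^2q/(1+4\Omega^2)$.

The transformation (B3) is real and $2\pi i$-periodic. It thus takes the Jost solutions of the single barrier into the Floquet solutions on its two sides, with $\Omega=\Omega_A$, and preserves their connection coefficients. The errors are $O(q^2)$ because the multipliers are simple.

The right Jost solution is

$$e^{i\Omega\tau}\Big[1+\frac{12\gamma\,e^{-\tau}}{1-2i\Omega}+\dots\Big].$$

After the transformation, its coefficient of $e^{i\Omega\tau}$ is

$$N=1+3\gamma n_0\,q\,\frac{2i\Omega-3}{1-2i\Omega}.$$

On the left, the corresponding coefficient is $\bar N$.

Let $f_r$ and $f_l$ be the right and left Floquet solutions, normalized so that this coefficient is 1. Periodicity gives $f_r(\tau+\Lambda)=e^{i\Omega\Lambda}f_l(\tau)$. The coefficient of $f_r$ in $f_l$ is $N/(\bar N\bar{\mathcal T})+O(q^2)$. Hence

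$$\Theta_A=\Omega\Lambda+\arg\mathcal T+2\arg N+O(q^2).$$

Since $\operatorname{Im}N=576\gamma^2\Omega q/(1+4\Omega^2)^2$, this is (20). ∎

## APPENDIX C: PROOF OF THEOREM 3

### 1. The cubic terms of $S_0$

To third order, an odd area-preserving map is its linear part composed with the unit-time flow of a quartic form. We call this form its generator. Generators add under composition, once they are carried to a common plane by the linear maps. We use the space of solutions of (4) as that plane. A twist by the angle $\theta(J)$ has the generator $\frac12\theta_J(0)J^2$.

Between two sections $u=\text{const}$, we may use $u$ as the time. The Hamiltonian is then minus the longitudinal momentum. Let $\dot u$ be the velocity of the axial orbit at the same energy. Expanding in $h$, and returning to the time $t$ of that orbit, gives the Hamiltonian $h+h^2/(2\dot u^2)+O(h^3)$. The generator is therefore

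$$\int\frac{h^2}{2\dot u^2}\,dt .\tag{C1}$$

At a turning point we deform the path into complex $t$. This is allowed because the Poincaré map of an analytic flow depends only on the homotopy class of the path in the complex orbit. The pole has no residue, since $\dot h=-\gamma\dot ux^2$ vanishes there and $\dot u^2$ is even about it.

Now take the incoming and outgoing sections at a small value $u=u_*$. We need the two end maps that connect them to the planes on which $S_E$ acts. The incoming one sends a point to $ze^{i\Omega\ln\eta}$. The outgoing one is the inverse of the map that sends a point to $ze^{-i\Omega\ln\xi}$.

At $E=0$ we solve $u(I/\eta,\eta,z)=u_*$ for $\eta$, order by order in $z,\bar z$. This shows that the Taylor coefficients of $x$, $p_x$ and $\ln(\eta/u_*)$ are meromorphic at $u_*=0$. The incoming map is thus a map with meromorphic coefficients, followed by a twist by $\Omega\ln u_*$. Its generator consists of a multiple of $|z|^4\ln u_*$ and of the terms

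$$z^{2+j}\bar z^{2-j}\,u_*^{-2ij\omega}\times(\text{meromorphic function of }u_*),\qquad|j|\le2 .$$

The outgoing map has the same structure.

When these terms are expanded in $v_*=u_*\sqrt{1-2u_*/3}$, only $j=0$ can produce a constant. The generator of $S_0$ does not depend on $u_*$, so it equals its constant term,

$$\mathrm{f.p.}\!\int\frac{h^2}{2\dot u_0^2}\,dt+K_{\rm out}J^2+K_{\rm in}\tilde J^2 .\tag{C2}$$

Changing $K_{\rm in}-K_{\rm out}$ conjugates $S_0$ by a twist, which leaves $g_\sigma$ and $\psi_\sigma$ unchanged. We may therefore give both constants the value $K/2$, where $K=K_{\rm in}+K_{\rm out}$.

The phase shifts of $x_\pm$ satisfy $e^{2i\delta_\pm}=\mathcal T\pm\mathcal R$. By (5), we may take $\delta_--\delta_+=\Delta$. For the solution $ax_++bx_-$ we then have

$$J=a^2+b^2-2ab\sin\Delta,\qquad\tilde J=a^2+b^2+2ab\sin\Delta,\qquad\{a,b\}=\frac1{2\cos\Delta}.\tag{C3}$$

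With these expressions, (C2) becomes (23).

### 2. The constant $K$

For $E<0$, the passage near the saddle between the two sections consists of the two end maps and the twist $\theta$. Its generator is also given by (C1). We average both expressions over $\varphi$ and put $\Phi=\langle h^2\rangle/J^2$.

The end maps are continuous at $E=0$. Therefore $K$ is the constant term in $v_*$ of

$$\lim_{E\to0^-}\left[\mathrm{f.p.}\!\int_{u_t}^{u_*}\frac{\Phi\,du}{|\dot u|^3}-\frac12\theta_J(0,E)\right],\tag{C4}$$

where the finite part is taken at the turning point $u_t$.

To find $\Phi$, let $P=\langle x^2\rangle/J$ and $\mu=\langle h\rangle/J$. Equation (4) and area preservation give

$$\ddot P=4\mu-4WP,\qquad\dot\mu=\tfrac12\dot WP,\qquad2\mu P-WP^2-\tfrac14\dot P^2=1 .$$

As a quadratic form, $2h$ has the determinant $W$. It follows that

$$\Phi=\tfrac12(3\mu^2-W)=W+\tfrac3{32}\big(\ddot P^2+4W\dot P^2\big).$$

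By the normal form, $P$ is analytic in $(u,\dot u)$ near the saddle. It is even in $\dot u$, since time reversal interchanges the two Floquet solutions. The equations above give $P=1/\omega+4\gamma u/(\omega D)+\dots$. Hence

$$\Phi=\omega^2-2\gamma u+\frac{3\gamma^2u^2}{2\omega^2D}+\frac{12\gamma^2E}{D^2}+O(u^3,uE,E^2).$$

We change to the variable $v=u\sqrt{1-2u/3}$. Then $u=v+v^2/3+5v^3/18+\dots$ and $\dot u^2=v^2-v_0^2$, where $v_0^2=-2E$. Writing $\Phi\,du=\sum_jN_jv^j\,dv$, we find

$$N_0=\omega^2+\frac{12\gamma^2E}{D^2}+O(E^2),\qquad N_2\big|_{E=0}=\frac{3\gamma^2}{2\omega^2D}-2\gamma+\frac{5\omega^2}6=6\omega^2(k-\kappa).$$

For $j=0,1,2$, the finite parts of $\int_{v_0}^{v_*}v^j(v^2-v_0^2)^{-3/2}dv$ are, up to $O(v_0^2)$,

$$-\frac1{v_0^2}-\frac1{2v_*^2},\qquad-\frac1{v_*},\qquad\ln\frac{2v_*}{v_0}-1 .$$

The terms with $j\ge3$ contribute only positive powers of $v_*$ in the limit.

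On the other hand, (B1) gives $I=-E+5E^2/12+\dots$ and $\Omega=\omega(1-6kE+\dots)$ at $J=0$. Thus

$$-\frac{\theta_J}2=\frac{\Omega^2}{2I}+\frac{\Omega_J}2\ln I=-\frac{\omega^2}{2E}+\omega^2\Big(6k-\frac5{24}\Big)+3\omega^2(k-\kappa)\ln|E|+o(1).$$

The pole and the logarithm in $E$ cancel in (C4), which is an independent check of (16). The remaining constant is (24).

### 3. The functions $g_\sigma$ and $\psi_\sigma$

We parametrize a passage by the midpoint $(a,b)$ of the flow of $Q$. Its two ends are reached by the flow over the times $\mp\frac12$. By symmetry $J(a,b)=\tilde J(a,-b)$, so the two curves $\tilde J=J$ are $b=0$ and $a=0$.

To first order in $b$ and third order overall, the final point is

$$\Big(a+\frac{Q_\times a^2b}{2\cos\Delta},\;\;b-\frac{Q_+a^3}{\cos\Delta}\Big).$$

Inserting it in (C3) gives

$$\tilde J=a^2-2g_0Q_+a^4+2ab\sin\Delta\Big[1+\frac{Q_\times-2Q_+}{\sin2\Delta}\,a^2\Big]+\dots$$

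On $b=0$ we have

$$\tilde J_\varphi=\{\tilde J,J\}=-\frac{\partial_a\tilde J\;\partial_b\tilde J}{\cos\Delta}=-4g_0a^2+\dots$$

The even solution, and hence the L orbit, therefore belongs to $\sigma=+$. The next term of this bracket gives $\partial_Jg_+$. The displacement of $b$ adds $Q_+a^2$ to the phase advance at each end.

The curve $a=0$ is treated in the same way, with the sign of the bracket $\{a,b\}$ reversed. At $J=E=0$ we obtain

$$\partial_J\psi_\sigma=2Q_\sigma,\qquad\partial_J\ln g_\sigma=\sigma\Big[\frac{Q_\times-2Q_\sigma}{\sin2\Delta}-2g_0Q_\sigma\Big].\tag{C5}$$

### 4. The fan

Let $Z(E)=(\operatorname{tr}\mathrm M_\perp-2)/(\sigma cs)$. We evaluate it at two energies and then interpolate.

**At the bifurcation.** Equation (11) gives $dJ/dE=-\partial_E\Theta_\sigma/\partial_J\Theta_\sigma$. By (12), the slope of the trace at $E_m$ is therefore $4\sigma g\,\partial_E\Theta_\sigma(0,E_m)$.

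The expansion (21) may be differentiated, because $\Theta_\sigma(0,E)$ is linear in $\ln\varepsilon$ with analytic coefficients. By (19), $g=g_0[1-2\pi\omega k\varepsilon\coth2\pi\omega+O(\varepsilon^2)]$. Hence

$$Z(E_m)=1+\varepsilon\alpha_\sigma+O(m^2\varepsilon^2).$$

**At the saddle.** For $E=0$ we have $I=\omega J+\frac12\Omega_JJ^2+\dots$. Equation (12) becomes

$$Z(0)=1+J\Big[\frac{\Omega_J}{\omega}\Big(\frac32-\ln\frac1I\Big)-\frac{\partial_J\psi_\sigma}{\omega}+\partial_J\ln g_\sigma\Big]+O(mJ^2).$$

By (A1) and (A3), both $I$ and $\omega J$ equal $(\varepsilon/6)[1+O(m\varepsilon)]$. With (15) and (C5), this gives

$$Z(0)=1+\varepsilon\beta_\sigma+O(m^2\varepsilon^2).$$

**Interpolation.** By (A4), $Z$ is a fixed multiple of $(|E_m|/w)\,\mathcal G\,J/(E-E_m)$. For $|E|\le1/m$, the first factor has $j$-th derivative $O(m^j)$, while $\mathcal G$ and $J/(E-E_m)$ have bounded derivatives. Thus $Z''=O(m^2)$.

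Consequently $Z$ differs from $(1-s)Z(E_m)+sZ(0)$ by $O\big(m^2|E|(E-E_m)\big)$. The errors at the two nodes add $O\big(m^2\varepsilon^2(1+s)\big)$. Both are within the remainder of (25). ∎
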